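# A short proof that low₂ c.e. sets have hyperhypersimple supersets of every type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cholak, Downey and Greenberg proved that for every coinfinite low₂ c.e. set $A$ and every $\Sigma^0_3$ Boolean algebra $B$, there is a c.e. set $H\supseteq A$ whose lattice of c.e. supersets modulo finite sets is isomorphic to $B$. We give a short, self-contained proof. The construction has two steps per stage, no priority ordering and no certification process. Its only tools from computability theory are basic ones, chiefly the limit lemma and the recursion theorem.

## 1. Introduction

For a c.e. set $H$, let $\mathcal L^*(H)$ be the lattice of c.e. supersets of $H$ modulo finite sets, and let $\mathcal E^*=\mathcal L^*(\emptyset)$. A set $A$ is *low₂* if $A''\le_T\emptyset''$. A *$\Sigma^0_3$ Boolean algebra* is a quotient of the computable atomless Boolean algebra by a $\Sigma^0_3$ ideal.

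**Theorem** (Cholak, Downey and Greenberg [3]). *Let $A$ be a coinfinite low₂ c.e. set and let $B$ be a $\Sigma^0_3$ Boolean algebra. Then there is a c.e. set $H\supseteq A$ with $\mathcal L^*(H)\cong B$. In particular, $A$ has an atomless hyperhypersimple superset.*

### Previous results

Lachlan [8] showed that a coinfinite c.e. set $H$ is hyperhypersimple exactly when $\mathcal L^*(H)$ is a Boolean algebra, and he proved the case $A=\emptyset$ of the Theorem. In [9] he proved the case in which $B$ has two elements: every coinfinite low₂ c.e. set has a maximal superset. Shoenfield [12] showed that every c.e. degree that is not low₂ contains a c.e. set with no maximal superset.

Soare [13] proved that $\mathcal L^*(A)\cong\mathcal E^*$ for coinfinite low c.e. sets $A$, and conjectured the same for low₂ sets. Maass [10] and Cholak [1] weakened his hypothesis, but their hypotheses do not cover all low₂ sets [6].

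The only previous proof of the Theorem that I know is the one in [3]. It runs a pinball machine on an infinitely branching tree of strategies. Its main difficulty is to split a stream of numbers into two streams that both contain infinitely many numbers outside $A$. To do this, it holds blocks of numbers until a $\emptyset'$-computable dominating function certifies them. This certification method has since been used by Zhao [15].

### What is new

The contribution is the proof, which rests on two simplifications.

1. **Splitting needs no certification.** We first shrink the complement of $A$ to an infinite set $P\le_T A$ whose computable approximation is correct below each member of $P$ as soon as that member appears. A stream can then be split on the spot: send each number to the side that appears to have fewer members of $P$ below it.

2. **The pinball machine is unnecessary.** Each binary string protects at most one number at a time, and all unprotected numbers are discarded immediately. We analyse this construction for an arbitrary threshold function, and then choose that function by one application of the recursion theorem. There is no moving of numbers between competing strategies, and no analysis of strategies to the left or right of a true path.

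All the algebras $B$ are handled at once. Neither of Lachlan's existence theorems is used, so both follow as special cases. Section 6 records a further consequence of the first idea, which is not needed for the Theorem.

Several ingredients are borrowed. The set $P$ is a retraceable set of true stages in the style of Dekker and Myhill [4, 5]. We obtain it by the standard speed-up of the enumeration of a non-high set (compare [14, XI.1.6] and [3]). The preference for numbers in $W_e$ is Friedberg's $e$-state idea [7]. The tree of sets in Section 5 is the same target as in [3], following [8]. Asking $\emptyset''$ about the construction itself, through the recursion theorem, is also done in [3].

### Notation

We use the standard finite approximations $W_{e,s}\subseteq[0,s]$ to the c.e. sets $W_e$. Equality modulo finite sets is written $=^*$. Strings are finite and binary, $\lambda$ is the empty string, and $\preceq$ is the prefix relation. A *tree* is a set of strings closed under prefixes. We write $[T]$ for the set of infinite paths through a tree $T$, and $[\rho]$ for the set of infinite extensions of a string $\rho$.

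## 2. Preparing $A$ and $B$

Fix $A$ and $B$ as in the Theorem.

**Lemma 1.** *There are an infinite set $P\le_T A$, disjoint from $A$, and a computable sequence of finite sets $P_s\subseteq[0,s]$ such that:*

* **(P1)** *if $x\notin P$, then $x\notin P_s$ for all sufficiently large $s$;*
* **(P2)** *if $x\in P$ and $s\ge x$, then $P_s\cap[0,x]=P\cap[0,x]$.*

*Proof.* No function $F\le_T A$ dominates every computable function (Martin [11]). Indeed, if $F$ did, then $\varphi_e$ would be total exactly when
$$\exists k\,\forall n\ \ [\varphi_e(n)\text{ halts within }F(n)+k\text{ steps}].$$
Totality, which is $\Pi^0_2$-complete, would then be $\Delta^0_2(A)$. This gives $\emptyset''\le_T A'$ and hence $\emptyset'''\le_T A''\le_T\emptyset''$, a contradiction.

Fix a computable enumeration $(A_s)$ of $A$. Let $a(n)$ be the least number $\ge n$ outside $A$, and let $F(n)$ be the least $s$ with $A_s{\restriction}a(n)=A{\restriction}a(n)$. Since $F\le_T A$, there is an increasing computable $h$ with $h(n)\ge F(n)$ for infinitely many $n$. Put
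$$
\begin{aligned}
P&=\{x: x\notin A\ \text{ and }\ A_{h(x)}{\restriction}x=A{\restriction}x\},\\
P_s&=\{x\le s: x\notin A_{h(s)}\ \text{ and }\ A_{h(x)}{\restriction}x=A_{h(s)}{\restriction}x\}.
\end{aligned}
$$
Clearly $P\le_T A$ and $P\cap A=\emptyset$. If $h(n)\ge F(n)$, then $h(a(n))\ge F(n)$, so $a(n)\in P$. Thus $P$ is infinite.

Property (P1) holds because $A_{h(s)}$ converges to $A$. If $x\in P$ and $s\ge x$, then $A_{h(s)}$ agrees with $A$ on $[0,x]$, so the two displayed definitions agree on $[0,x]$. This is (P2). ∎

Write $B=\mathcal C/I$, where $\mathcal C$ is the algebra of clopen subsets of $2^\omega$ and $I$ is a $\Sigma^0_3$ ideal. Fix a $\emptyset''$-computable enumeration of $I$. Let $T$ consist of the strings $\rho$ such that no cylinder $[\pi]$ with $\pi\preceq\rho$ is enumerated into $I$ within $|\rho|$ steps. Then $T$ is a $\emptyset''$-computable tree, and $[T]$ is the complement of the union of the cylinders in $I$. By compactness, for every $U\in\mathcal C$,
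$$U\in I\iff U\cap[T]=\emptyset. \tag{1}$$

## 3. The construction

A *threshold function* is a total computable function $c(\sigma,s)$ that is nondecreasing in $s$ and satisfies $c(\sigma,s)\ge|\sigma|$. Throughout this section, $c$ is an arbitrary threshold function. Put
$$G=\{\sigma:\ \lim_s c(\sigma,s)<\infty\}.$$

We enumerate a set $H$ and a set $V_\sigma$ for each string $\sigma$. All are initially empty. A number is *live at stage $s$* if it belongs to $P_s$ and was not put into $H$ at an earlier stage. Stage $s$ has two steps.

> **Step 1 (sort).** Treat the live numbers $x$ in increasing order. Put $x$ into $V_\lambda$. Then go through the strings $\sigma$ with $|\sigma|<x$ in order of length. Whenever $x$ is by now in $V_\sigma$, do the following.
>
> * If $|\sigma|=2e$, put $x$ into $V_{\sigma0}$. If $x\in W_{e,s}$, put it into $V_{\sigma1}$ as well.
> * If $|\sigma|$ is odd and $x$ is in neither $V_{\sigma0}$ nor $V_{\sigma1}$, put $x$ into whichever of these two sets currently contains fewer elements of $P_s\cap[0,x)$. In a tie, choose $V_{\sigma0}$.
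>
> **Step 2 (discard).** Each string $\sigma$ *marks* the least live $x\ge c(\sigma,s)$ that is currently in $V_\sigma$, if there is one. Put into $H$ every $x\le s$ that is not marked at this stage.

Only strings of length at most $s$ can mark a number at stage $s$. So each stage is finite and effective, and all the sets are c.e., uniformly in $\sigma$ and an index for $c$.

Let $X$ be the complement of $H$. Each $x\in X$ is marked, and hence live, at every stage $s\ge x$. By (P1), $X\subseteq P$. Therefore $H\supseteq A$.

Three facts are immediate from Step 1:

* If $\sigma\preceq\tau$, then $V_\tau\subseteq V_\sigma$.
* If $|\sigma|=2e$, then $V_{\sigma0}=^*V_\sigma$ and $V_{\sigma1}\subseteq W_e$.
* If $|\sigma|$ is odd, then $V_{\sigma0}\cap V_{\sigma1}=\emptyset$ and $V_{\sigma0}\cup V_{\sigma1}=^*V_\sigma$.

The two almost-equalities hold because a number $x>|\sigma|$ is passed on from $V_\sigma$ during the same step in which it enters $V_\sigma$.

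Call $\sigma$ *large* if $V_\sigma\cap P$ is infinite. Note that numbers remain in $V_\sigma$, and count towards largeness, even after they enter $H$.

**Lemma 2** (sorting).

* **(a)** *$\lambda$ is large. If $\sigma$ is large and of even length, then $\sigma0$ is large.*
* **(b)** *If $\sigma$ is large and of odd length, then $\sigma0$ and $\sigma1$ are both large.*
* **(c)** *If $|\sigma|=2e$ and $\sigma1$ is not large, then $X\cap V_\sigma\cap W_e$ is finite.*

*Proof.* (a) Each $x\in P$ lies in $P_x$ by (P2), and cannot enter $H$ before stage $x$. So it is live at stage $x$, and $P\subseteq V_\lambda$. The second assertion follows from $V_{\sigma0}=^*V_\sigma$.

(b) Suppose that $V_{\sigma i}\cap P$ has finite size $m$. Then $V_{\sigma(1-i)}\cap P$ is infinite. Choose a stage $t\ge|\sigma|$ by which $m+1$ elements of $P$ have entered $V_{\sigma(1-i)}$. These elements are all at most $t$.

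Consider any $x\in V_\sigma\cap P$ with $x>t$. It is assigned to a side at some stage $s\ge x$, and then $P_s\cap[0,x)=P\cap[0,x)$ by (P2). So the count for side $i$ is at most $m$, while the count for the other side is at least $m+1$. Hence $x$ enters $V_{\sigma i}$. There are infinitely many such $x$, a contradiction.

(c) Every $x>|\sigma|$ in $X\cap V_\sigma\cap W_e$ stays live, so it eventually enters $V_{\sigma1}$. It therefore belongs to the finite set $V_{\sigma1}\cap P$. ∎

**Lemma 3** (discarding).

* **(a)** *If $\sigma\in G$ is large, then $X\cap V_\sigma$ contains a number $\ge|\sigma|$.*
* **(b)** *There is an injection $x\mapsto\sigma_x$ from $X$ into $G$ such that $x\in V_{\sigma_x}$.*

*Proof.* (a) Fix $t$ and $m\ge|\sigma|$ such that $c(\sigma,s)=m$ for all $s\ge t$. Say that $x$ is *eligible* at a stage $s\ge t$ if $x\ge m$, $x$ is live, and $x$ is in $V_\sigma$ after Step 1. Every element of $V_\sigma$ above $\max(t,m)$ is eligible at the stage when it enters $V_\sigma$. Since $\sigma$ is large, there is a least $x\in P$ that is ever eligible.

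Suppose that $x$ is eligible at stage $s$. By (P2), every smaller live number belongs to $P$, so no smaller number is eligible. Thus $\sigma$ marks $x$, and $x$ does not enter $H$ at stage $s$. Also $x\in P_{s+1}$ by (P2), so $x$ is eligible at stage $s+1$. By induction, $x$ never enters $H$.

(b) A number $x\in X$ is marked at every stage $s\ge x$, and only by strings of length at most $x$. Choose a string $\sigma_x$ that marks it infinitely often. Then $x\in V_{\sigma_x}$ and $c(\sigma_x,s)\le x$ for all $s$, so $\sigma_x\in G$. Since $x$ stays live, $\sigma_x$ never marks a larger number after first marking $x$. Hence $\sigma_y\ne\sigma_x$ for all $y>x$ in $X$. ∎

## 4. Choosing the thresholds

For $\sigma$ of even length, let $\sigma^+=\sigma1$ if $\sigma1$ is large, and let $\sigma^+=\sigma0$ otherwise. Define a map $f$ on strings by
$$f(\lambda)=\lambda^+,\qquad f(\rho i)=(f(\rho)\,i)^+\quad(i=0,1).$$
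Then $f$ preserves $\preceq$, and $|f(\rho)|=2|\rho|+1$. By Lemma 2(a,b) and induction, **every $f(\rho)$ is large**. Let
$$S=\{\sigma:\ \sigma\preceq f(\rho)\text{ for some }\rho\in T\}.$$
This is a tree. Its strings of length $2e+1$ are exactly the $f(\rho)$ with $\rho\in T$ and $|\rho|=e$.

Both $S$ and $G$ depend on $c$. The next lemma makes them fit together.

**Lemma 4.** *There is a threshold function $c$ for which:*

* **(G1)** *$S\subseteq G$;*
* **(G2)** *for each $d$, all but finitely many members of $G$ extend a member of $S$ of length $d$.*

*Proof.* For each index $j$, define the threshold function
$$c_j(\sigma,s)=|\sigma|+\bigl|\{k:\langle\sigma,k\rangle\in W_{j,s}\}\bigr|.$$
Let $V^j_\sigma$, $f^j$, $S^j$ and $G^j$ be the objects obtained from $c_j$. Then
$$G^j=\{\sigma:\ \langle\sigma,k\rangle\in W_j\text{ for only finitely many }k\}.$$
In particular, $G^j$ depends only on the set $W_j$, and not on its enumeration.

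Since $P\le_T A$, the relation "$V^j_\sigma\cap P$ is infinite" is $\Pi^0_2(A)$ in $(j,\sigma)$. Since $A$ is low₂, this relation is computable from $\emptyset''$. Hence $\emptyset''$ computes $f^j$, uniformly in $j$. It also computes $S^j$ uniformly, because $T\le_T\emptyset''$ and it suffices to consider $|\rho|\le|\sigma|$ in the definition of $S^j$.

By the limit lemma relative to $\emptyset'$, there are sets of strings $S^j_n$, uniformly computable from $\emptyset'$, that converge pointwise to $S^j$ as $n\to\infty$. Put
$$D^j=\{\sigma:\ \text{for some }n\ge|\sigma|,\text{ every prefix of }\sigma\text{ lies in }S^j_n\}.$$
Since $S^j$ is a tree, $S^j\subseteq D^j$. Given $d$, choose $n_0\ge d$ such that $S^j_n$ agrees with $S^j$ on strings of length $d$ for all $n\ge n_0$. Then every $\sigma\in D^j$ of length at least $n_0$ has $\sigma{\restriction}d\in S^j$, and there are only finitely many shorter strings. So, for every $j$, (G1) and (G2) hold with $S^j$ and $D^j$ in place of $S$ and $G$.

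It remains to find $j$ with $G^j=D^j$. The relation $\sigma\in D^j$ is c.e. in $\emptyset'$, so it has the form $\exists u\,\forall v\,R(j,\sigma,u,v)$ with $R$ computable. Take a computable function $q$ with
$$W_{q(j)}=\{\langle\sigma,k\rangle:\ \forall u\le k\ \exists v\ \neg R(j,\sigma,u,v)\}.$$
Then $G^{q(j)}=D^j$. By the recursion theorem there is $j$ with $W_j=W_{q(j)}$. For this $j$ we have $G^j=G^{q(j)}=D^j$, so $c=c_j$ is as required. ∎

## 5. Proof of the Theorem

Run the construction with the function $c$ from Lemma 4. We already know that $H$ is a c.e. superset of $A$. For each string $\rho$, put
$$Z_\rho=X\cap V_{f(\rho)}.$$
These sets have four properties.

**(Z1)** *$Z_{\rho0}$ and $Z_{\rho1}$ are disjoint subsets of $Z_\rho$.*

This holds because $f(\rho i)$ extends $f(\rho)i$, and $f(\rho)$ has odd length.

**(Z2)** *For each $e$, $\ X=^*\bigcup\{Z_\rho:\rho\in T,\ |\rho|=e\}$.*

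Apply Lemma 3(b), and (G2) with $d=2e+1$. For all but finitely many $x\in X$, the string $\sigma_x$ extends $f(\rho)$ for some $\rho\in T$ of length $e$. Then $x\in V_{\sigma_x}\subseteq V_{f(\rho)}$.

**(Z3)** *If $[\rho]\cap[T]\ne\emptyset$, then $Z_\rho$ is infinite.*

There are arbitrarily long $\pi\in T$ extending $\rho$. Each such $f(\pi)$ is large, and lies in $G$ by (G1). By Lemma 3(a), the set $Z_\pi\subseteq Z_\rho$ contains a number $\ge|\pi|$.

**(Z4)** *If $|\rho|=e$, then $Z_\rho\subseteq W_e$ or $Z_\rho\cap W_e$ is finite.*

Write $f(\rho)=\sigma^+$, where $|\sigma|=2e$. If $\sigma1$ is large, then $Z_\rho\subseteq V_{\sigma1}\subseteq W_e$. Otherwise apply Lemma 2(c).

We now read off the isomorphism. By (Z1) and (Z2), the sets $Z_\rho$ with $\rho$ of any fixed length partition $X$ up to a finite set, and $Z_\rho=^*Z_{\rho0}\cup Z_{\rho1}$. Given $U\in\mathcal C$, choose $e$ such that $U$ is a union of cylinders $[\rho]$ with $|\rho|=e$, and set
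$$\Phi(U)=\bigcup\{Z_\rho:\ |\rho|=e,\ [\rho]\subseteq U\}\quad\text{modulo finite sets}.$$
This does not depend on $e$, and it defines a Boolean homomorphism $\Phi:\mathcal C\to\mathcal P(X)/\mathrm{Fin}$.

*The kernel of $\Phi$ is $I$.* If $U$ meets $[T]$, then $\Phi(U)\ne0$ by (Z3). If $U$ misses $[T]$, then by König's lemma, for all sufficiently large $e$, no $\rho\in T$ of length $e$ has $[\rho]\subseteq U$. So $\Phi(U)=0$ by (Z1) and (Z2). Now apply (1).

*The range of $\Phi$ consists of the classes of the sets $W\cap X$ with $W$ c.e.* Every $\Phi(U)$ has this form, since the sets $V_\sigma$ are c.e. Conversely, by (Z2) and (Z4), $W_e\cap X$ is almost equal to a union of sets $Z_\rho$ with $|\rho|=e$.

Finally, $X$ is the complement of the c.e. set $H$, so $W\mapsto W\cap X$ induces an isomorphism from $\mathcal L^*(H)$ onto this range. Therefore
$$\mathcal L^*(H)\cong\mathcal C/I=B.$$
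Taking $I=\{\emptyset\}$ gives an atomless hyperhypersimple superset of $A$. ∎

## 6. A further consequence of Lemma 1

Combining Lemma 1 with a substantial theorem of Cholak gives a statement about arbitrary lattices of supersets, which I have not seen recorded. Nothing above depends on this section.

A c.e. set $C$ has the *outer splitting property* [10] if each $W_e$ can be partitioned, uniformly in $e$, into c.e. sets $L_e$ and $M_e$ such that $L_e\setminus C$ is finite, and is nonempty whenever $W_e\setminus C$ is infinite. Cholak's theorem ([1]; see also [2]) is the following.

> If $C$ is a coinfinite c.e. set with the outer splitting property and $\{e:W_e\setminus C\text{ is finite}\}\le_T\emptyset''$, then $\mathcal L^*(C)\cong\mathcal E^*$.

A low₂ set can lack the outer splitting property [6, Theorem 4.6], but it always has a suitable superset.

**Proposition 5.** *Every coinfinite low₂ c.e. set $A$ has a c.e. superset $C\le_T A$ with $\mathcal L^*(C)\cong\mathcal E^*$. Hence, for every c.e. set $E$, there is a c.e. set $H\supseteq A$ with $\mathcal L^*(H)\cong\mathcal L^*(E)$.*

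*Proof.* Let $C$ be the complement of $P$. By (P1) and (P2), $x\in C$ exactly when $x\notin P_s$ for some $s\ge x$, so $C$ is c.e. It is coinfinite and contains $A$. Since $C\le_T A$, the set $\{e:W_e\setminus C\text{ is finite}\}$ is computable from $A''$, and hence from $\emptyset''$.

When $x$ enters $W_e$ at stage $s$, put it into $L_e$ if $W_{e,s}\cap P_s\cap[0,x)=\emptyset$, and into $M_e$ otherwise. Suppose that $W_e\cap P$ is nonempty, with least element $y$. By (P2), $y$ enters $L_e$, and no larger member of $P$ enters $L_e$ once $y$ has appeared in $W_e$. So $L_e\setminus C$ is finite and nonempty. If $W_e\cap P$ is empty, so is $L_e\setminus C$. Thus $C$ has the outer splitting property, and Cholak's theorem applies.

For the last assertion, let $H$ represent the image of $E$ under an isomorphism $\mathcal E^*\to\mathcal L^*(C)$. ∎

This does not settle Soare's conjecture, which concerns $\mathcal L^*(A)$ itself.
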